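# From Seiberg–Witten to Gromov on manifolds with cylindrical ends: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-J. Lee proved that on a 4-manifold with cylindrical ends, Seiberg–Witten solutions perturbed by large multiples of a harmonic 2-form converge to a chain of pseudo-holomorphic curves. We give a short proof of her local and global convergence theorems. It rests on the London equation for the curvature, used only in integrated form. It needs no refined pointwise estimates, monotonicity formula, vortex models or exponential decay of solutions.

## 1. Introduction

Taubes proved in [T1] that when the Seiberg–Witten equations on a closed symplectic 4-manifold are perturbed by ever larger multiples of the symplectic form, the solutions concentrate along a pseudo-holomorphic curve. In [T2] he allowed any self-dual harmonic form with transverse zeros. Lee [L] extended this to manifolds with cylindrical ends, where the limit is a broken curve. In the conventions of [KM], the equations are

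$$
\Big(\tfrac12F_A^+-\mathrm{cl}^{-1}(\Psi\Psi^*)_0+\tfrac i4(r\nu+w)^+,\ D_A\Psi\Big)+\hat{\mathfrak p}(A,\Psi)=0. \tag{1.1}
$$

Here $A$ is a connection on $\det\mathbb S^+$, $\Psi$ is a section of $\mathbb S^+$, $\nu$ is a harmonic 2-form and $r$ is large. The terms $w$ and $\hat{\mathfrak p}$ are auxiliary perturbations.

### 1.1. The main theorems

Let $X$ be an oriented Riemannian 4-manifold with a $\mathrm{Spin}^c$ structure $\mathfrak s$. Suppose it consists of a compact piece $X_c$ and finitely many product ends $[0,\infty)\times Y_i$, with coordinate $s$. Let $\nu$ be a closed and coclosed 2-form that converges on each end to a harmonic 2-form $\nu_i$ on $Y_i$. Put $\theta_i=*_3\nu_i$ and $\omega=2\nu^+$.

We assume that $(X,\nu)$ is *admissible* in the sense of [L]. Only the following part of that condition is used.

- Each end is either *vanishing* or *Morse*. Vanishing means $\nu_i=0$. Morse means that $\theta_i$ has nondegenerate zeros and that, for each $l$, its dual vector field has only finitely many finite-length flow lines $\gamma$ with $\int_\gamma\theta_i\le l$.
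- Truncate each vanishing end at some $s=l_i$ to get $X'$, and at $s=l_i+10$ to get $X''$. Then $\omega$ is transverse to the zero section of $\Lambda^+$ over $X''$.

The remaining terms below are defined in Sections 2 and 3. Remark 3.2 explains how we read Lee's definition of t-convergence.

**Theorem 1.1 (local convergence).** *Let $(A_n,\Psi_n)$ be admissible solutions of (1.1) with $r=r_n\to\infty$, and with perturbations $w_n,\hat{\mathfrak p}_n$ that satisfy Assumption 3.1 for one constant $\varsigma$. Suppose that*

$$
\int_X iF_{A_n}\wedge\nu\le\Lambda\quad\text{for all }n. \tag{1.2}
$$

*Then a subsequence t-converges over $X'$ to a t-curve $C_0$ with $\mathrm{Spin}^c$ structure $\mathfrak s$. The $\omega$-energy of $C_0$ is bounded in terms of $(X,\mathfrak s,\nu)$, $\varsigma$ and $\Lambda$.*

**Theorem 1.2 (global convergence).** *Suppose also that on each Morse end the end limits of $(A_n,\Psi_n)$ t-converge to a t-orbit $\gamma_i$. Then there are a subsequence and a chain of t-curves $\mathfrak C$, with $\mathrm{Spin}^c$ structure $\mathfrak s$ and end limits $\gamma_i$, such that the following hold.*

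*(a) The subsequence weakly t-converges to $\mathfrak C$.*

*(b) The $\omega$-energy of $\mathfrak C$ is bounded in terms of $(X,\mathfrak s,\nu)$, $\varsigma$ and $\Lambda$.*

*(c) Let $\mu$ be a smooth 2-form supported in $X'$ that converges on each Morse end, exponentially in $C^1$, to a closed 2-form $\mu_i$ on $Y_i$. Then*

$$
\lim_{n\to\infty}\int_X\tfrac{i}{2\pi}F_{A_n^E}\wedge\mu=\int_{\mathfrak C}\mu .
$$

These contain Theorems 1.8 and 1.10 of [L]. Lee fixes the relative homotopy class of the solutions, which implies (1.2). Her assertions on the relative homology class and the $\nu$-energy of $\mathfrak C$ are cases of (c). Section 6.4 gives the details.

### 1.2. Where the simplification comes from

The main difficulty is to bound the energy uniformly along the ends. Since $\omega$ is not translation invariant there, the Chern–Simons–Dirac functional is monotone only up to an error that is linear in the curvature.

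Lee first proves a bound with an extra factor $\ln r$. She then derives pointwise estimates that track the distance to $\omega^{-1}(0)$, and a monotonicity formula near that set. These give an $L^1$ bound on the curvature, and an iteration removes the logarithm. Convergence then requires further monotonicity formulas, vortex models and exponential decay.

Three observations replace this work.

1. The London equation and Kato's inequality bound $\int|\omega|\,|F_A|$ *linearly* by the energy, with the sharp constant (Lemma 3.4).
2. The error term is unchanged when an exact form is added to its coefficient, so that coefficient may be assumed to vanish where $\omega$ does. By the first observation the error can then be absorbed (Section 4).
3. Winding numbers on a cubical grid approximate the curvature by an integral cycle, which is zero when the energy is small. This gives both the integrality of the limit and the convergence of the zero sets. The sharp constant makes the limit pseudo-holomorphic (Section 5).

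### 1.3. Relation to earlier work

We know of no proof of these theorems other than [L], and we use none of its lemmas. Earlier versions, for nowhere vanishing forms that are translation invariant on the ends, are in [LT] and [HT].

The energy identity of Section 4 is that of Kronheimer and Mrowka [KM]. The use of an $s$-dependent functional, and the recognition that its error term calls for an $L^1$ curvature bound, are Lee's. Differential inequalities for the curvature go back to [T1], and area bounds near $\omega^{-1}(0)$ to [T3].

Several ideas come from the Ginzburg–Landau and abelian Higgs models.

- Pigati and Stern [PS] use the Bochner inequality for $|F|$. See also [CDO] for the London equation.
- Parise, Pigati and Stern [PPS] bound the Jacobian by the energy density and prove that its limit is an integral cycle.
- The dual grid is taken from Alberti, Baldo and Orlandi [ABO].
- Excluding zeros by iterated energy decay is the scheme of [BBO].

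Shibata [Sh] has recently compared the Seiberg–Witten and abelian Higgs theories by means of Taubes's estimates.

Apart from textbook material, we quote two general theorems on currents, stated in Section 2.2. The second takes the place of Taubes's recognition theorem for pseudo-holomorphic curves [T1, §6], which [L] also quotes.

### 1.4. Conventions

The letter $\zeta$ denotes a positive constant that is independent of $r$ and of the solution. It may grow from line to line. On functions, $\Delta=d^*d$. Forms on $Y_i$ are identified with their pull-backs. A locally integrable 2-form $G$ is identified with the current $\varphi\mapsto\int G\wedge\varphi$.

Integrals over an end are limits, as $R\to\infty$, of integrals against a fixed cutoff function of $|s|-R$. By separation of variables there is $\kappa>0$ such that $\nu-\nu_i$ and all its derivatives are $O(e^{-\kappa s})$.

Sections 2 and 3 contain preliminaries. Section 4 proves the energy bound, Section 5 proves local compactness, and Section 6 proves the main theorems.

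## 2. Preliminaries: the $Gr$ side

### 2.1. t-curves and chains

Let $U$ be an oriented Riemannian 4-manifold with a closed self-dual form $\omega$ that is transverse to zero. Put

$$
Z=\omega^{-1}(0),\qquad \sigma=\operatorname{dist}(\cdot,Z),\qquad m=|\omega|/\sqrt2 .
$$

(The set $Z$ is written $\nu^{-1}(0)$ in [L].) Near $Z$ the functions $m$ and $\sigma$ are comparable, so $m^{-2}$ is locally integrable.

Off $Z$, the form $\omega/m$ defines an orthogonal almost complex structure $J$. By Wirtinger's inequality, $\omega$ is at most $m$ on an oriented unit 2-plane, with equality exactly on complex lines. A $\mathrm{Spin}^c$ structure $\mathfrak s$ gives a splitting $\mathbb S^+=E\oplus(E\otimes K^{-1})$ off $Z$, where $i\,\mathrm{cl}(\omega)=2m$ on $E$.

A *t-curve* is a closed $J$-holomorphic subvariety of $U\setminus Z$, with positive integer weights on its irreducible components, that has intersection number one with each linking sphere of $Z$. We identify it with its current. It has $\mathrm{Spin}^c$ structure $\mathfrak s$ if it is Poincaré dual to $c_1(E)$.

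Sets $S_n$ *converge* to a t-curve $C$ if every point of $C$ is a limit of points $x_n\in S_n$, and every subsequential limit of such points lies in $\overline C$. The linking condition gives $Z\subset\overline C$, so this need only be checked off $Z$.

On $\mathbb R\times Y_i$ we use the forms $\nu_i$ and $\omega_i=\nu_i+ds\wedge\theta_i$. A *t-orbit* is a finite weighted set $\gamma$ of finite-length flow lines such that $\mathbb R\times\gamma$ is a t-curve. Such t-curves are called *constant*. A t-curve has *limit* $\gamma$ on an end if its translates converge to $\mathbb R\times\gamma$ as currents and as sets.

A *chain of t-curves* $\mathfrak C$ consists of a t-curve $C_0$ in $X'$ and, for each Morse end, nonconstant t-curves $C_{i,1},\dots,C_{i,N_i}$ in $\mathbb R\times Y_i$, where $N_i\ge0$. In the list $C_0,C_{i,1},\dots,C_{i,N_i}$, each curve must have a limit at $s=+\infty$, equal to the limit at $-\infty$ of the next curve. The last limit is the *end limit* of $\mathfrak C$. We put

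$$
\int_{\mathfrak C}\mu=\int_{C_0}\mu+\sum_{i,k}\int_{C_{i,k}}\mu_i .
$$

The *$\nu$-energy* of $\mathfrak C$ is $\int_{\mathfrak C}\nu$. The *$\omega$-energy* of an irreducible curve $C$ is $\int_C\nu+\sup_W\int_{C\cap W}*\nu$, where $W$ is $X_c$ or $I\times Y_i$ with $|I|\le1$. It is extended additively to t-curves and chains. An end with $N_i=0$ contributes the $\omega$-energy of the constant curve over its limit.

When $(X,\nu)$ is itself a cylinder, [L] lists all the curves in one sequence and omits $C_0$ if it is constant. This is only a relabelling, so that case needs no separate treatment.

### 2.2. Some facts about currents

**Theorem A** (Federer–Fleming; see [Si, Theorem 27.3]). *A weak limit of integer rectifiable cycles in an open set, with locally uniformly bounded mass, is an integer rectifiable cycle.*

**Theorem B** (Rivière–Tian [RT]). *Let $J$ be an almost complex structure compatible with a symplectic form. An integer rectifiable 2-cycle whose tangent planes are almost everywhere $J$-invariant is given by integration over a $J$-holomorphic curve, smooth except at isolated points, with locally constant integer multiplicity on the smooth part.*

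**Lemma 2.1.** *(a) Let $T$ be a 2-current of locally finite mass that is closed off $Z$ and has no mass on $Z$. Then $T(db)=0$ for each compactly supported 1-form $b$ that vanishes at the points of $Z$.*

*(b) Each 2-form $\varphi$ supported in a given compact set can be written as $\varphi'+db$, with $b$ as in (a) and $|\varphi'|\le\zeta m\|\varphi\|_{C^1}$.*

*(c) Near $Z$ we have $\omega=d\lambda$ with $|\lambda|\le\frac23\sigma m$.*

*The constructions in (b) and (c) depend continuously on $\omega\in C^\infty$.*

*Proof.* For (a), cut $b$ off where $\sigma<\delta$. This changes $db$ by a uniformly bounded form supported in $\{\sigma\le\delta\}$. Let $\delta\to0$.

Let $h_t$ multiply normal vectors to $Z$ by $t\in[0,1]$, and let $H$ be the associated homotopy operator. Since $Z$ is one-dimensional, $\varphi=dH\varphi+Hd\varphi$ near $Z$. Both $H\varphi$ and $Hd\varphi$ are $O(\sigma\|\varphi\|_{C^1})$. For (b), let $b$ be $H\varphi$ times a cutoff function of $\sigma$.

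For (c), put $\lambda=H\omega$. We have $|\partial_th_t|=\sigma$, $|dh_t|\le1+O(\sigma)$ and $m\circ h_t=tm\,(1+O(\sigma))$. Hence $|\lambda|\le(\frac12+O(\sigma))\,\sigma m$. ∎

## 3. Preliminaries: the $SW$ side

### 3.1. Setup and assumptions

**Assumption 3.1.** The form $w$ is closed, represents $4\pi c_1(\mathfrak s)$, is pulled back from $Y_i$ on each end, and has $|w|\le\varsigma$. The term $\hat{\mathfrak p}$ vanishes over $X''$. On the slice $\{s\}\times Y_i$ of a vanishing end, it is the gradient of a gauge invariant function $f_s$ of the configuration $(B,\Phi)$, and

$$
\|\operatorname{grad}f_s\|_{L^2}+\|\operatorname{grad}\partial_sf_s\|_{L^2}\le\varsigma\,(1+\|\Phi\|_{L^2}).
$$

Moreover $\partial_sf_s=0$ outside an interval of length $\varsigma$, whose position may depend on $r$.

The perturbations in [L, §3.1], which are built from the tame perturbations of [KM, §11.6], satisfy this assumption.

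Normalize $f_s$ to vanish at a fixed $(B_0,0)$. In a suitable gauge $\|B-B_0\|_{L^2}\le\zeta(1+\|F_B\|_{L^2})$. Integration along a segment then gives

$$
|f_s|+|\partial_sf_s|\le\zeta\,(1+\|F_B\|_{L^2}+\|\Phi\|_{L^2})(1+\|\Phi\|_{L^2}). \tag{3.1}
$$

A smooth solution is *admissible* if on each end it differs by an $L^2_1$ term from a translation invariant solution of the limiting equations. The latter is its *end limit*.

Put $\varepsilon=2r^{-1/2}$, which we assume is at most 1, and

$$
\psi=(2/r)^{1/2}\Psi,\qquad F=iF_A-\tfrac12w .
$$

The real 2-form $F$ is exact. Define a self-dual form $\tau$ by $\langle\tau,\eta\rangle=\langle i\,\mathrm{cl}(\eta)\psi,\psi\rangle$, so that $|\tau|=\sqrt2|\psi|^2$. Where $\hat{\mathfrak p}=0$, equation (1.1) reads

$$
D_A\psi=0,\qquad \varepsilon^2F^+=\omega-\tau. \tag{3.2}
$$

The *energy density* is

$$
e=2|\nabla_A\psi|^2+\tfrac14\varepsilon^2|F|^2+\tfrac12\varepsilon^{-2}|\omega-\tau|^2 .
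$$

Off $Z$, write $\psi=(\alpha,\beta)$ with $\alpha\in E$. Since $\langle\tau,\omega\rangle=2m(|\alpha|^2-|\beta|^2)$,

$$
|\omega-\tau|^2=2(m-|\psi|^2)^2+8m|\beta|^2. \tag{3.3}
$$

### 3.2. t-convergence

Orthogonal projection gives a connection $A^E$ on $E$. Put

$$
\mathcal F=\tfrac i{2\pi}F_{A^E},\qquad\text{so that}\qquad 4\pi\mathcal F=F+\tfrac12w-iF_K. \tag{3.4}
$$

Here $F_K$ is the curvature of $K^{-1}\cong\omega^\perp\subset\Lambda^+$. It is the sum of a component of the Riemann tensor and a term quadratic in $\nabla(\omega/m)$. Hence

$$
|F_K|\le\zeta m^{-2},\qquad\text{and}\qquad |\iota_{\partial_s}F_K|\le\zeta e^{-\kappa s}m^{-2}\ \text{ on a Morse end}. \tag{3.5}
$$

Solutions *t-converge* to $C$ if, off $Z$, the forms $\mathcal F_n$ converge to $C$ as currents and the sets $\alpha_n^{-1}(0)$ converge to $C$. For translation invariant solutions this defines t-convergence to a t-orbit.

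Solutions *weakly t-converge* to $\mathfrak C$ if they t-converge to $C_0$ and each Morse end has positions $0=L_{0,n}<L_{1,n}<\dots<L_{N_i,n}$, with gaps tending to infinity, such that the translates by $-L_{k,n}$ t-converge to $C_{i,k}$ for $k\ge1$.

**Remark 3.2.** Two phrases in the definition in [L, §3.3] cannot be taken literally, and we read them as the proof there does.

First, that definition intersects both sets with an arbitrary compact set before measuring their distance. This fails when the compact set is a single point of $C$. The convergence of sets defined above is the local form of the conclusion of [T2, Theorem 2.2].

Second, it describes the zero sets as having Hausdorff dimension 2, although they may be empty. What [L, §6.3] proves is that, locally off $Z$, they are covered by $\zeta\rho^{-2}$ balls of radius $\rho$ for all small $\rho$ down to the scale $r^{-1/2}$. Lemma 5.3 proves the same. Like [L], we prove no bound on the zero sets at smaller scales.

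### 3.3. The London equation

In this subsection $(A,\psi)$ solves (3.2), and $q$ is an upper bound for $|\mathrm{Riem}|+|w|$. Put $j=\operatorname{Im}\langle\nabla_A\psi,\psi\rangle$, where the Hermitian product is linear in its first entry.

**Lemma 3.3.** *On compact subsets $|\psi|\le\zeta$. Moreover*

$$
e+\Delta|\psi|^2+\tfrac14\varepsilon^2*(F\wedge F)=\langle F,\omega\rangle+O(q), \tag{3.6}
$$

$$
2j=\varepsilon^2d^*F^+, \tag{3.7}
$$

$$
\tfrac12\varepsilon^2\Delta|F|+m|F|\le e+\zeta q\,(1+\varepsilon^2|F|)\quad\text{as distributions}. \tag{3.8}
$$

*Proof.* The Weitzenböck formula gives

$$
\Delta|\psi|^2+2|\nabla_A\psi|^2=\langle F,\tau\rangle+O(q|\psi|^2).
$$

By (3.2), the function $y=|\psi|^2$ therefore satisfies $\Delta y\le2\varepsilon^{-2}y(\zeta-y)$. Let $\chi$ be a cutoff function. At a positive maximum of $\chi^2y$, either $y\le2\zeta$, or $0\le\Delta(\chi^2y)\le-\chi^2y^2+\zeta'y$. This bounds $\psi$. Substituting $\tau=\omega-\varepsilon^2F^+$ in the Weitzenböck formula gives (3.6).

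For a compactly supported real 1-form $b$,

$$
D_A(\mathrm{cl}(b)\psi)=\mathrm{cl}(db)\psi+(d^*b)\psi-2\nabla_{A,b}\psi .
$$

The left side is $L^2$-orthogonal to the harmonic spinor $\psi$. Multiplying by $i$, pairing with $\psi$ and taking real parts gives $d^*\tau+2j=0$. Since $d^*\omega=0$, this is (3.7).

Differentiating the definition of $j$ gives

$$
2\,dj=-|\psi|^2F+G+O(q),\qquad G(x,y)=-4\operatorname{Im}\langle\nabla_{A,x}\psi,\nabla_{A,y}\psi\rangle .
$$

In a unitary frame, $G$ is $4\sum_k\operatorname{Re}(\nabla_A\psi)_k\wedge\operatorname{Im}(\nabla_A\psi)_k$, so $|G|\le2|\nabla_A\psi|^2$. As $F$ is closed, $d^*F=2d^*F^+$. Thus (3.7) yields the London equation

$$
\tfrac12\varepsilon^2(dd^*+d^*d)F+mF=G+(m-|\psi|^2)F+O(q).
$$

By (3.3),

$$
\big|m-|\psi|^2\big|\,|F|\le\tfrac1{\sqrt2}|\omega-\tau||F|\le\tfrac14\varepsilon^2|F|^2+\tfrac12\varepsilon^{-2}|\omega-\tau|^2 .
$$

So the right side of the London equation has norm at most $e+\zeta q$. The Bochner formula for 2-forms and Kato's inequality now give (3.8). ∎

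Let $\mathbb B$ be a relatively compact coordinate ball, which may meet $Z$. With norms taken over $\mathbb B$, put

$$
\mathcal R=\varepsilon^2\|F\|_{L^1}+(\varepsilon\|F\|_{L^1})^{1/2}(\varepsilon\|F\|_{L^2})^{3/2}.
$$

**Lemma 3.4.** *Let $\chi\ge0$ be smooth and supported in $\mathbb B$. Then, with $\zeta$ independent of $\chi$,*

$$
\int\chi\, m|F|\le\int\chi e+\zeta q\int\chi+\zeta_\chi\varepsilon^2\|F\|_{L^1}, \tag{3.9}
$$

$$
\varepsilon^2\Big|\int\chi\, F\wedge F\Big|+\big\||\psi|^2-m\big\|_{L^1}\le\zeta_\chi\mathcal R, \tag{3.10}
$$

$$
\int\chi e\le\int\chi\, F\wedge\omega+\zeta\int\chi\,(q+|\Delta m|)+\zeta_\chi\mathcal R. \tag{3.11}
$$

*If $\int e\le M$ on a slightly larger ball and $M\ge1$, then $\int_{\mathbb B}m|F|\le\zeta M$. For fixed $M$, $\mathcal R\to0$ uniformly as $\varepsilon\to0$.*

*Proof.* Integrating (3.8) against $\chi$ gives (3.9).

By the Poincaré lemma and the embedding $L^{8/5}_1\subset L^{8/3}$, we can write $F=db$ on $\mathbb B$ with $\|b\|_{L^{8/3}}\le\zeta\|F\|_{L^{8/5}}$. Then

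$$
\Big|\int\chi\, F\wedge F\Big|=\Big|\int d\chi\wedge b\wedge F\Big|\le\zeta_\chi\|F\|_{L^{8/5}}^2\le\zeta_\chi\|F\|_{L^1}^{1/2}\|F\|_{L^2}^{3/2}.
$$

Also $\big||\psi|^2-m\big|\le\varepsilon^2|F|$ by (3.2) and (3.3). This proves (3.10).

The function $m$ is Lipschitz, $|\Delta m|\le\zeta/m$ off $Z$, and $Z$ has codimension three. So the distribution $\Delta m$ is a locally integrable function. Integrating (3.6) against $\chi$ and using (3.10) gives (3.11).

Since $\varepsilon\|F\|_{L^2}\le2M^{1/2}$, the bound on $\int m|F|$ follows from (3.9). Finally, for every $\delta>0$,

$$
\varepsilon\|F\|_{L^1}\le\zeta M\varepsilon/\delta+2M^{1/2}\operatorname{vol}(\mathbb B\cap\{m<\delta\})^{1/2}.
$$

Hence $\mathcal R\to0$. ∎

## 4. The energy bound

Fix one admissible solution satisfying Assumption 3.1 and (1.2). Choose a connection $A_w$ with $iF_{A_w}=w/2$ that is in temporal gauge, and hence translation invariant, on the ends. Put $a=i(A-A_w)$, so that $F=da$. On each end define

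$$
\mathcal L_i(s)=\int_{\{s\}\times Y_i}\Big(a\wedge\omega-\tfrac14\varepsilon^2a\wedge da-2\langle D_B\psi,\psi\rangle\Big)-2\varepsilon^2f_s ,
$$

where $D_B$ is the Dirac operator of the slice and $f_s=0$ on Morse ends. This is $-2\varepsilon^2$ times the perturbed Chern–Simons–Dirac functional, with an $s$-dependent perturbation.

Call $X_c$ and the slabs $W_{i,k}=[k,k+1]\times Y_i$, $k=0,1,\dots$, the *pieces* of $X$. Put

$$
\mathcal L[X_c]=\sum_i\mathcal L_i(0),\qquad \mathcal L[W_{i,k}]=\mathcal L_i(k+1)-\mathcal L_i(k).
$$

### 4.1. The energy identity

**Lemma 4.1.** *Every piece $W$ satisfies*

$$
\tfrac12\int_We\le\mathcal L[W]+\zeta\int_W(m+\varepsilon^2). \tag{4.1}
$$

*Moreover $\sum_W\mathcal L[W]\le\Lambda+\zeta$.*

*Proof.* For any configuration, the integrated Weitzenböck formula [KM, §4.5] reads

$$
\begin{aligned}
\int_We={}&\int_W\big(F\wedge\omega-\tfrac14\varepsilon^2F\wedge F\big)-2\int_{\partial W}\langle D_B\psi,\psi\rangle\\
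&+\int_W\Big(2|D_A\psi|^2+\tfrac12\varepsilon^{-2}|\varepsilon^2F^+-\omega+\tau|^2+O(|\psi|^2)\Big).
\end{aligned}
$$

By Stokes' theorem, the first line on the right is $\mathcal L[W]$ plus the change of $2\varepsilon^2f_s$ across $W$.

For our solution, the two squares in the second line add up to at most $\zeta\varepsilon^2|\hat{\mathfrak p}|^2$. Their integral over a slice is thus at most $\zeta(\varepsilon+\|\psi\|_{L^2})^2$. By Assumption 3.1 and (3.1), along the solution and with norms taken on the slice,

$$
\varepsilon^2\Big|\frac d{ds}f_s\Big|\le\zeta\,(\varepsilon+\|\psi\|_{L^2})\big(\varepsilon+\|\psi\|_{L^2}+\|e\|_{L^1}^{1/2}\big).
$$

Finally $|\psi|^2\le m+\varepsilon e^{1/2}$. So by Young's inequality all these error terms together are at most $\frac12\int_We+\zeta\int_W(m+\varepsilon^2)$. This proves (4.1).

By admissibility the restrictions to slices converge in $L^2_{1/2}$. Hence $\sum_W\mathcal L[W]=\sum_i\mathcal L_i(\infty)$, computed on the end limits. Apply (4.1) to an end limit, for which $\mathcal L[W]=0$. It shows that the end limit has energy at most $\zeta$ per unit length.

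Using (3.1) and $|\int a\wedge da|\le\zeta\|da\|_{L^2}^2$, we conclude that all terms of $\mathcal L_i(\infty)$ except the first are bounded by $\zeta$. The first terms add up to

$$
\int_XF\wedge\nu=\int_XiF_A\wedge\nu-\tfrac12\int_Xw\wedge\nu\le\Lambda+\zeta,
$$

because $w\wedge\nu_i=0$ on each end. ∎

### 4.2. Lower bounds on the ends

**Lemma 4.2.** *There is $s_0\ge1$, depending only on $(X,\nu)$, such that on a Morse end*

$$
\mathcal L_i'(s)\ge-\zeta e^{-\kappa s}\int_{\{s\}\times Y_i}m|F|\qquad(s\ge s_0).
$$

*On a vanishing end the same holds without the factor $m$, wherever $\partial_sf_s=0$.*

*Proof.* In temporal gauge, (1.1) is the downward gradient flow of the $s$-dependent Chern–Simons–Dirac functional [KM, §4.3]. Hence $\mathcal L_i'$ is at least the derivative taken with the configuration held fixed. Put $\xi=\iota_{\partial_s}\omega-\theta_i=O(e^{-\kappa s})$. Since $\omega$ and $\theta_i$ are closed, $\partial_s\omega=d\xi$ on each slice. So wherever $\partial_sf_s=0$,

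$$
\mathcal L_i'(s)\ge\int_{\{s\}\times Y_i}a\wedge d\xi=\int_{\{s\}\times Y_i}F\wedge\xi .
$$

This settles the vanishing ends.

On a Morse end, $m=|\theta_i+\xi|$. For large $s$ the zeros of $\theta_i+\xi$ on the slice are uniformly nondegenerate and uniformly separated. Let $g$ be a sum of cut-off linear functions, one at each zero, with $dg=\xi$ at each zero. Then $|\xi-dg|\le\zeta e^{-\kappa s}m$. Since $F$ is closed, $\int F\wedge\xi=\int F\wedge(\xi-dg)$. ∎

### 4.3. The uniform bound

**Proposition 4.3.** *Every piece has $\int_We\le\zeta$, and every Morse end has $\int_{s_0}^\infty|\mathcal L_i'|\,ds\le\zeta$. Here $\zeta$ depends only on $(X,\mathfrak s,\nu)$, $\varsigma$ and $\Lambda$.*

*Proof.* Let $M=1+\sup_W\int_We$, which is finite by admissibility. Fix an integer $L\ge s_0$. We bound the negative parts of the numbers $\mathcal L[W]$.

- By (4.1), $X_c$ and the slabs with $k<L$ contribute at most $\zeta L$ in total.
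- For a Morse slab with $k\ge L$, Lemmas 4.2 and 3.4 give $\mathcal L[W_{i,k}]\ge-\zeta e^{-\kappa k}M$.
- Consider a vanishing slab with $k\ge L$, $\partial_sf_s=0$ and $e^{-\kappa k/2}\le\varepsilon$. Since $\|F\|_{L^1}\le\zeta M/\varepsilon$ on it, Lemma 4.2 gives $\mathcal L[W_{i,k}]\ge-\zeta e^{-\kappa k/2}M$.
- At most $\zeta(1+|\ln\varepsilon|)$ vanishing slabs remain. By (4.1) each has $\mathcal L[W_{i,k}]\ge-\zeta(e^{-\kappa k}+\varepsilon^2)$, so they contribute at most $\zeta$ in total.

The negative parts thus add up to at most $\zeta L+\zeta e^{-\kappa L/2}M$. By Lemma 4.1, the positive parts add up to at most $\Lambda+\zeta$ more than this. Then (4.1) gives

$$
M\le2\Lambda+\zeta L+\zeta e^{-\kappa L/2}M,
$$

with $\zeta$ independent of $L$. Choosing $L$ with $\zeta e^{-\kappa L/2}\le\frac12$ bounds $M$, and hence also $\sum_W|\mathcal L[W]|$.

We may take $s_0$ to be an integer. Then $\int_{s_0}^\infty\mathcal L_i'$ is bounded, and by Lemma 4.2 so is the integral of the negative part of $\mathcal L_i'$ on a Morse end. ∎

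## 5. Integrality and its consequences

In Sections 5.1 and 5.2, $(A,\psi)$ solves (3.2) near a compact set $\Omega$ disjoint from $Z$. Constants may depend on a positive lower bound for $m$ near $\Omega$. Put

$$
\bar e=e+m|F|,\qquad u=\alpha/\sqrt m,\qquad v=|u|^2 .
$$

### 5.1. Approximation by integral cycles

Fix a smooth function $g$ on $[0,\infty)$ with $g(t)=1/t$ for $t\ge\frac12$, and define

$$
\vartheta=\tfrac1{2\pi}g(v)\operatorname{Im}\langle\nabla_{A^E}u,u\rangle,\qquad\Theta=\mathcal F+d\vartheta .
$$

The closed form $\Theta$ is the pull-back by $u$ of a Thom form of $E$, and it vanishes where $v>\frac12$. If $v>\frac12$ on the boundary of a 2-chain, then the integral of $\Theta$ over the chain is the algebraic number of zeros of $\alpha$ on it.

**Lemma 5.1.** *We have $|\Theta|\le\zeta\bar e$ and*

$$
\varepsilon^{-1}(1-v)^2+\big|d(1-v)^2\big|\le\zeta\varepsilon\bar e. \tag{5.1}
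$$

*For each compactly supported 3-form $\eta$,*

$$
\Big|\int\vartheta\wedge\eta\Big|\le\zeta\varepsilon\|\eta\|_{C^1}\int_{\operatorname{supp}\eta}\bar e. \tag{5.2}
$$

*Proof.* By (3.2), (3.3) and the bound on $\psi$,

$$
|\beta|+|1-v|\le\zeta\varepsilon^2|F|,\qquad|\nabla_{A^E}u|\le\zeta(|\nabla_A\psi|+1).
$$

Also $\varepsilon^2|F|(|\nabla_A\psi|+1)\le\zeta\varepsilon\bar e$. These give (5.1).

Next, $|\Theta|\le\zeta(|F|+|\nabla_A\psi|^2+1)$. Where $\Theta\ne0$ we have $v\le\frac12$, and so $|F|\ge1/\zeta$. Hence $|\Theta|\le\zeta\bar e$.

Finally, since $g(1)=1$,

$$
|2\pi\vartheta-j/m|\le\zeta(|\beta|+|1-v|)(|\nabla_A\psi|+1)\le\zeta\varepsilon\bar e .
$$

For the term $j/m$, use (3.7) and integrate by parts. This proves (5.2). ∎

A *normalized ball* is a small geodesic ball $\mathbb B(x,\rho)$, with $x\in\Omega$ and $\rho\ge\varepsilon$, on which the metric and $\omega$ have been multiplied by $\rho^{-2}$. Then $(A,\psi)$ solves (3.2) with $\varepsilon'=\varepsilon/\rho$ in place of $\varepsilon$. The integral of $\bar e$ becomes

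$$
\mathcal E(\rho)=\rho^{-2}\int_{\mathbb B(x,\rho)}\bar e .
$$

The functions $m$, $|\psi|$ and $v$ are unchanged, while $q$, $|\Delta m|$ and $|4\pi\mathcal F-F|$ become $O(\rho^2)$. So (3.9), (3.11) and Lemma 5.1 hold with uniform constants. Normal coordinates identify the ball with the unit ball $\mathbb B_1\subset\mathbb R^4$.

**Lemma 5.2.** *On a normalized ball, write $\mathcal E=\mathcal E(\rho)$, and suppose that $\varepsilon'\le h\le\frac1{20}$ and $\zeta\varepsilon'\mathcal E\le h^3$. Then there is an integral polyhedral 2-chain $P$, without boundary in $\mathbb B_{3/4}$ and of mass at most $\zeta\mathcal E$, such that*

$$
\Big|P(\varphi)-\int\mathcal F\wedge\varphi\Big|\le\zeta h\mathcal E\|\varphi\|_{C^2}
$$

*for all $\varphi$ supported in $\mathbb B_{3/4}$. If $\alpha$ has no zeros in the ball, or if $\zeta\mathcal E<h^2$, then $P=0$.*

*Proof.* Consider a cubical grid of mesh $h$. Let $G_k$ be the part of its $k$-skeleton in $\mathbb B_1$, and let $d_2$ be the distance to its 2-skeleton. The quantity

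$$
h^3\int_{G_1}\bar e+h^2\int_{G_2}\bar e+h\int_{\mathbb B_1}\frac{\bar e}{d_2} \tag{5.3}
$$

has mean at most $\zeta\mathcal E$ over all translates of the grid. Choose a translate for which it is at most $\zeta\mathcal E$.

On each edge $\ell\subset\mathbb B_1$, (5.1) gives

$$
\sup_\ell(1-v)^2\le\int_\ell\Big(h^{-1}(1-v)^2+|d(1-v)^2|\Big)\le\zeta\varepsilon'h^{-3}\mathcal E<\tfrac14 .
$$

So for each square $Q\subset\mathbb B_1$ of the grid, $n_Q=\int_Q\Theta$ is the algebraic number of zeros of $\alpha$ on $Q$. Let $Q^*$ be the square of the dual grid that meets $Q$, oriented to meet it positively. Put $P=\sum n_QQ^*$.

Since $\Theta$ is closed, $P$ has no boundary in $\mathbb B_{3/4}$. Its mass is $h^2\sum|n_Q|\le\zeta\mathcal E$. The $n_Q$ are integers counting zeros, so both vanishing statements follow.

By (5.2), it remains to compare $P$ with $\Theta$. It suffices to take $\varphi=f\,dx_3\wedge dx_4$. For $z=(x_3,x_4)$ put

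$$
I(z)=\int f\,\Theta_{12}\,dx_1dx_2 .
$$

Then $\int\Theta\wedge\varphi=\int I$. The oscillation of $f$ on $Q\cup Q^*$ is at most $\zeta h\|f\|_{C^1}$. Hence, summing over the lattice points $z$ of the grid,

$$
P(\varphi)=h^2\sum_zI(z)+O(h\mathcal E\|f\|_{C^1}).
$$

Because $d\Theta=0$, the derivatives $\partial_3\Theta_{12}$ and $\partial_4\Theta_{12}$ are divergences in $(x_1,x_2)$. Integration by parts gives $|\nabla I|\le\zeta\|f\|_{C^1}\int\bar e\,dx_1dx_2$. On the square $S_z$ of side $h$ centred at $z$, integration along rays gives

$$
\Big|h^2I(z)-\int_{S_z}I\Big|\le\zeta h^2\int_{S_z}\frac{|\nabla I(z')|}{|z-z'|}\,dz' .
$$

By the last term of (5.3), these errors add up to at most $\zeta h\mathcal E\|f\|_{C^1}$. ∎

### 5.2. A lower bound for the energy near a zero

**Lemma 5.3.** *There are $\eta,\rho_0>0$ such that $\mathcal E(\rho)\ge\eta$ whenever $x\in\Omega$, $v(x)\le\frac12$ and $\varepsilon\le\rho\le\rho_0$. Consequently, given a bound on $\int e$ near $\Omega$, the set $\alpha^{-1}(0)\cap\Omega$ is covered by $\zeta\rho^{-2}$ balls of radius $\rho$.*

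*Proof.* Work on a normalized ball with $\mathcal E(\rho)\le1$. Let $\chi$ equal 1 on $\mathbb B_{1/2}$ and be supported in $\mathbb B_{3/4}$. Here $\mathcal R\le\zeta\sqrt{\varepsilon'}\,\mathcal E(\rho)$, so (3.9) and (3.11) give

$$
\tfrac14\mathcal E(\rho/2)\le\int\chi\bar e\le8\pi\int\chi\,\mathcal F\wedge\omega+\zeta\sqrt{\varepsilon'}\,\mathcal E(\rho)+\zeta\rho^2 .
$$

If Lemma 5.2 applies with $P=0$, the first term on the right is at most $\zeta h\mathcal E(\rho)$. Fix $h$ small, and then fix $\eta_0,\varepsilon_0\in(0,\frac12)$ small in terms of $h$. We obtain

$$
\mathcal E(\rho)\le\eta_0\ \text{ and }\ \varepsilon\le\varepsilon_0\rho\quad\Longrightarrow\quad\mathcal E(\rho/2)\le\tfrac12\mathcal E(\rho)+\zeta_1\rho^2 .
$$

Suppose that $\mathcal E(\rho)<\eta$, where $\eta+2\zeta_1\rho_0^2\le\eta_0$. Halving the radius repeatedly, we reach a normalized ball with

$$
\varepsilon_0<\varepsilon'\le1,\qquad\mathcal E\le\eta+2\zeta_1\rho_0^2 .
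$$

On this ball $F_A$ is bounded in $L^2$, while $F_A^+$ and $\psi$ are bounded in $L^\infty$. In Coulomb gauge, interior estimates for $d^++d^*$ bound the connection in $L^p_1$ for every finite $p$. The Dirac equation then does the same for $\psi$. So $v$ satisfies a uniform Hölder bound on $\mathbb B_{1/2}$.

Since $v(x)\le\frac12$, (5.1) now forces $\mathcal E\ge\eta_1$, where $\eta_1>0$ does not depend on $\eta$ or $\rho_0$. This is a contradiction once $\eta+2\zeta_1\rho_0^2<\eta_1$. The covering statement follows by taking a maximal $\rho$-separated set of zeros. ∎

### 5.3. Local compactness

Let $U$ be the interior of $X''$, or $\mathbb R\times Y_i$ for a Morse end, with its form $\omega$.

**Proposition 5.4.** *Let $\omega_n$ be closed self-dual forms on open sets exhausting $U$, with $\omega_n\to\omega$ in $C^\infty_{loc}$. Let $(A_n,\psi_n)$ solve the corresponding equations (3.2), with $\varepsilon_n\to0$, $|w_n|\le\varsigma$ and $\int e_n$ locally uniformly bounded. Then a subsequence t-converges to a t-curve $C$ with the given $\mathrm{Spin}^c$ structure. Moreover:*

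*(a) $\Theta_n\to C$ off $Z$. On each compact set disjoint from $\overline C$, we have $v_n>\frac12$ for large $n$.*

*(b) $C$ has locally finite area in all of $U$, and $\mathcal F_n\to C$ as currents on all of $U$. On a compact set, the area of $C$ is at most $\zeta$, and $|\mathcal F_n(\varphi)|\le\zeta\|\varphi\|_{C^1}$. Here $\zeta$ depends only on $\varsigma$ and on the geometry and the energy bound nearby.*

*Proof.* By Lemma 3.4, $\mathcal R\to0$ on every ball, and we may assume that the measures $m_n|F_n|\,d\mathrm{vol}$ converge to a measure $\mathfrak m$ on $U$. We may also assume that $\mathcal F_n$ converges off $Z$ to a current $C$. By (5.2), so does $\Theta_n$.

*Step 1: the limit is pseudo-holomorphic.* Lemma 5.2, with $h=\varepsilon_n^{1/4}$, and Theorem A show that $C$ is an integer rectifiable cycle in $U\setminus Z$. On a ball away from $Z$ the forms $4\pi\mathcal F_n-F_n$ are uniformly bounded. So (3.9) and (3.11) give, for every $\chi\ge0$ supported there,

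$$
\int\chi\, m\,d\|C\|\le C(\chi\omega)+\zeta\int\chi\,d\mathrm{vol}.
$$

This is an inequality between measures, and $\|C\|$ is carried by a set of volume zero. The last term may therefore be dropped. Thus equality holds in Wirtinger's inequality $\|C\|$-almost everywhere. By Theorem B, $C$ is a $J$-holomorphic subvariety with positive integer weights. Comparing singular parts in the same way gives $4\pi m\|C\|\le\mathfrak m$.

*Step 2: the zero sets converge.* Suppose that infinitely many $\alpha_n$ have no zero in some ball about a point $x\notin Z$. Then the corresponding chains $P$ vanish, so $x\notin C$.

Conversely, let $x\notin C\cup Z$. For $\chi$ supported near $x$, (3.9) and (3.11) give $\limsup\int\chi\bar e_n\le\zeta\int\chi$. For small fixed $\rho$ and large $n$, this yields

$$
\int_{\mathbb B(x,2\rho)}\bar e_n\le\zeta\rho^4<\eta\rho^2 .
$$

By Lemma 5.3, $v_n>\frac12$ on $\mathbb B(x,\rho)$.

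*Step 3: the $\mathrm{Spin}^c$ structure.* Let $S$ be a smooth 2-chain in $U\setminus Z$ whose boundary misses $C$. For large $n$, $\Theta_n$ vanishes on a fixed neighbourhood of $\partial S$. Testing against a smoothing of $S$ shows that the integers $\int_S\Theta_n$ converge to $C\cdot S$.

Apply this to the triangles of a generic triangulation of a compact subdomain of $U\setminus Z$. For large $n$, the cocycle that counts zeros of $\alpha_n$ equals the one that counts intersections with $C$. So $C$ is dual to $c_1(E)$ over $\mathbb Z$.

On a linking sphere, $\det\mathbb S^+=E^2\otimes K^{-1}$ is trivial and $K$ has degree 2 [T2, Lemma 2.1]. Hence $E$ has degree one there, and $C$ is a t-curve.

*Step 4: nothing concentrates on $Z$.* Let $\chi\ge0$ be supported in a small ball about a point of $Z$. Lemma 2.1(c) and Stokes' theorem give

$$
\int\chi\, F_n\wedge\omega_n\le\tfrac23\int\sigma_n|d\chi|\,m_n|F_n| .
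$$

Passing to the limit in (3.9) and (3.11), we get

$$
\int\chi\,d\mathfrak m\le\tfrac23\int\sigma|d\chi|\,d\mathfrak m+\zeta\int\frac\chi\sigma\,d\mathrm{vol}.
$$

Take $\chi=\chi_0(\sigma^2+\delta^2)^{-1/2}$ for a fixed cutoff function $\chi_0$. Then $\sigma|d\chi|\le\chi+|d\chi_0|$. Absorbing the term with $\chi$ and letting $\delta\to0$ gives

$$
\int\frac{\chi_0}\sigma\,d\mathfrak m\le2\int|d\chi_0|\,d\mathfrak m+\zeta\int\frac{\chi_0}{\sigma^2}\,d\mathrm{vol}\le\zeta .
$$

Hence $\mathfrak m(Z)=0$. Since $4\pi m\|C\|\le\mathfrak m$, the area of $C$ is bounded near $Z$.

Given $\varphi$, apply Lemma 2.1(b) to $\omega_n$ to write $\varphi=\varphi_n'+db_n$. By Lemma 2.1(a), $\mathcal F_n(\varphi)=\mathcal F_n(\varphi_n')$. By (3.4) and (3.5),

$$
|\mathcal F_n\wedge\varphi_n'|\le\zeta\|\varphi\|_{C^1}\big(m_n|F_n|+m_n^{-1}\big).
$$

This gives the bound in (b). As $\mathfrak m(Z)=0$, it also shows that thin neighbourhoods of $Z$ contribute arbitrarily little in the limit. So $\mathcal F_n(\varphi)\to C(\varphi')$, which equals $C(\varphi)$ by Lemma 2.1(a). ∎

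## 6. Proofs of the main theorems

Constants now depend only on $(X,\mathfrak s,\nu)$, $\varsigma$ and $\Lambda$. By Proposition 4.3, Proposition 5.4 applies with uniform constants, both near $X'$ and to translates along a Morse end.

### 6.1. Proof of Theorem 1.1

Proposition 5.4 gives $C_0$, with area at most $\zeta$ in each piece of $X'$. It remains to bound its $\omega$-energy.

Work on a Morse end, and let $\chi(s)$ have compact support in $(s_0,\infty)$. The Dirac equation gives $-2\int\langle D_B\psi,\psi\rangle=\partial_s\int|\psi|^2$ on slices. Hence

$$
\int\chi\mathcal L_i'\,ds=\int\chi\, F\wedge\omega-\tfrac14\varepsilon^2\int\chi\, F\wedge F+\int\chi''|\psi|^2 .
$$

Since $F$ is exact, $\omega$ may be replaced here by $\tilde\nu=\omega-ds\wedge\theta_i=\nu_i+O(e^{-\kappa s})$. By (3.4) and (3.5), $(F-4\pi\mathcal F)\wedge\tilde\nu=O(e^{-\kappa s}m^{-2})$. With (3.10) we obtain

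$$
\int\chi\mathcal L_i'\,ds=4\pi\int\chi\,\mathcal F\wedge\tilde\nu+\int\chi''m+O\Big(\int|\chi|e^{-\kappa s}ds\Big)+o(1). \tag{6.1}
$$

The last term tends to zero as $r\to\infty$, uniformly over translates of $\chi$.

Let $\chi$ be a cutoff function for a long interval, and let $n\to\infty$. Proposition 4.3 gives $\int_{C_0}\chi\tilde\nu\le\zeta$, so $\int_{C_0}\chi\nu\le\zeta$ by the area bound. On a unit complex line,

$$
\nu\ge(|\nu^+|-|\nu^-|)/\sqrt2\ge-\zeta e^{-\kappa s}.
$$

Therefore $\nu$ is integrable over $C_0$, and $\int_{C_0}\nu\le\zeta$.

The $*\nu$ term is a sum over the irreducible components $C'$ of $C_0$. Far out on a Morse end, choose a closed 1-form $\tilde\theta=\theta_i+O(e^{-\kappa s})$ that vanishes along $Z$. To construct it, take the local primitive of $\theta_i$ that vanishes at a zero of $\theta_i$, cut off its first-order Taylor polynomial along $Z$, and subtract the differential from $\theta_i$.

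By Lemma 2.1(a), $\int_{C'\cap W}ds\wedge\tilde\theta$ depends only on the length of $W=I\times Y_i$. Since $*\nu=ds\wedge\tilde\theta+O(e^{-\kappa s})$,

$$
\sup_W\int_{C'\cap W}*\nu\le\zeta\int_{C'}e^{-\kappa|s|}\,d\mathrm{area}, \tag{6.2}
$$

where $s=0$ on $X_c$. The weighted sum of the right sides is at most $\zeta$. ∎

### 6.2. Proof of Theorem 1.2(a) and (b)

Fix a Morse end. For a current $T$ on it, cut off near $s=0$, let $T^t$ be its translate by $-t$. By Proposition 5.4(b), all the currents $\mathcal F^t$ lie in one weakly compact metrizable set of currents on $\mathbb R\times Y_i$. Translation acts continuously on this set.

Let $\mathcal K$ be the set of limits of sequences $\mathcal F_k^{t_k}$ with $r_k,t_k\to\infty$. Here we allow *all* admissible solutions satisfying Assumption 3.1 and (1.2), so that $\mathcal K$ depends only on the data. It is compact and translation invariant.

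By Proposition 5.4, each element of $\mathcal K$ is a t-curve with $\mathrm{Spin}^c$ structure $\mathfrak s|_{Y_i}$ and area at most $\zeta$ per slab, and the convergence that defines it is t-convergence. A diagonal argument then shows that convergence in $\mathcal K$, or of translates $C_0^t$ with $t\to\infty$, implies convergence as sets.

*Step 1: energies add.* The form $\nu_i$ is nonnegative on complex lines. Let $C_1,\dots,C_N\in\mathcal K$ be limits of one sequence of solutions along mutually divergent translations. Translate (6.1) to infinity. The term $\int\chi''m$ tends to zero, since $m$ tends to a function independent of $s$. So Proposition 4.3 gives

$$
\sum_{k=1}^N\int_{C_k}\nu_i\le\zeta . \tag{6.3}
$$

The only complex lines on which $\nu_i$ vanishes are those spanned by $\partial_s$ and the vector dual to $\theta_i$. Hence the elements of $\mathcal K$ with zero $\nu$-energy are exactly the constant ones. By the area bound and the Morse condition, they form a finite set $\mathcal P$.

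*Step 2: limits exist.* Let $C$ be $C_0$ or an element of $\mathcal K$. The limit points of $C^t$ as $t\to+\infty$ form a connected subset of $\mathcal K$. By a diagonal argument, any one of them can be used for all of $C_1,\dots,C_N$ in (6.3), with $N$ arbitrary. So they all lie in $\mathcal P$, and there is only one. For $C\in\mathcal K$ the same holds as $t\to-\infty$. Write $\gamma_\pm(C)$ for the limiting t-orbits.

*Step 3: an energy gap.* Let $\Gamma\subset Y_i$ be the finite graph formed by the zeros of $\theta_i$ and the flow lines that occur in $\mathcal P$. The group $H^2(Y_i;\mathbb R)$ is spanned by the Poincaré duals of loops that miss $\Gamma$. So every closed 2-form on $Y_i$ can be written as

$$
\mu_i=\mu'+d\lambda,\qquad\operatorname{supp}\mu'\cap\Gamma=\emptyset . \tag{6.4}
$$

After subtracting an exact form, we may assume that $\lambda$ vanishes at the zeros of $\theta_i$. For $C\in\mathcal K$, Lemma 2.1(a) then gives

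$$
\int_Cd\lambda=\int_{\gamma_+(C)}\lambda-\int_{\gamma_-(C)}\lambda . \tag{6.5}
$$

Take $\mu_i=\nu_i$, and suppose that $C_k\in\mathcal K$ have $\nu$-energies tending to zero. Every limit of translates of the $C_k$ lies in $\mathcal P$. So for large $k$ the curve $C_k$ misses $\mathbb R\times\operatorname{supp}\mu'$. By (6.5), its $\nu$-energy then belongs to a fixed finite set, and so is eventually zero. Hence there is $\hbar>0$ such that every element of $\mathcal K\setminus\mathcal P$ has $\nu$-energy at least $\hbar$.

*Step 4: the chain.* Return to the sequence that t-converges to $C_0$. Choose a subsequence and positions $0=L_{0,n}<L_{1,n}<\dots<L_{N,n}$, with gaps tending to infinity, such that

$$
\mathcal F_n^{L_{k,n}}\to C_k\in\mathcal K\setminus\mathcal P\qquad(1\le k\le N).
$$

By (6.3), $N\le\zeta/\hbar$, so we may take $N$ maximal. Maximality has the following consequence.

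> $(*)$ If $t_n\ge0$ diverges from every $L_{k,n}$ along a subsequence, then all limit points of $\mathcal F_n^{t_n}$ along that subsequence lie in $\mathcal P$.

Take disjoint small neighbourhoods of the points of $\mathcal P$. By $(*)$, if $R$ and $n$ are large, then $\mathcal F_n^t$ lies in their union for $L_{k,n}+R\le t\le L_{k+1,n}-R$. By continuity in $t$, it stays in one of them. Looking at the two endpoints gives $\gamma_+(C_k)=\gamma_-(C_{k+1})$.

The same applies for $t\ge L_{N,n}+R$. As $t\to\infty$ with $n$ fixed, $\mathcal F_n^t$ tends to the form $\mathcal F_n^\infty$ of the end limit. Hence

$$
\mathcal F_n^\infty\to\mathbb R\times\gamma_+(C_N)\quad\text{as currents on all of }\mathbb R\times Y_i. \tag{6.6}
$$

By hypothesis this forces $\gamma_+(C_N)=\gamma_i$.

Treating the Morse ends in turn gives the chain $\mathfrak C$ and proves (a). Its $\nu$-energy is bounded by Section 6.1 and (6.3). It has boundedly many curves, and (6.2) holds on $\mathbb R\times Y_i$ as well, with $\tilde\theta=\theta_i$. This proves (b). ∎

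### 6.3. Proof of Theorem 1.2(c)

On each Morse end, decompose $\mu_i$ as in (6.4). Far out on the end, $Z$ is exponentially close to $\mathbb R\times\theta_i^{-1}(0)$. So there is a 1-form $\tilde\lambda$ that vanishes along $Z$ and is exponentially close to $\lambda$ in $C^2$. Let $\chi(s)$ be supported far out and equal 1 near infinity.

Then $\mu$ is the sum of an exponentially decaying form and of the forms $d(\chi\tilde\lambda)$ and $\chi\mu'$, one pair for each Morse end. We check the assertion for each kind.

For an exponentially decaying form, it follows from Proposition 5.4(b) and dominated convergence.

For $d(\chi\tilde\lambda)$, Lemma 2.1(a) and (6.6) give

$$
\int_X\mathcal F_n\wedge d(\chi\tilde\lambda)=\int_{Y_i}\mathcal F_n^\infty\wedge\lambda\longrightarrow\int_{\gamma_i}\lambda .
$$

Likewise the integral over $C_0$ is $\int_{\gamma_+(C_0)}\lambda$. By (6.5), the integral over $\mathfrak C$ telescopes to $\int_{\gamma_i}\lambda$.

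For $\chi\mu'$, cut the form off near $s=R$. Since $\mu'$ is closed, the differential of the result is supported in two slabs of fixed length, away from $Z$. So by (5.2), replacing $\mathcal F_n$ by $\Theta_n$ changes the integral by $O(\varepsilon_n)$, uniformly in $R$.

By $(*)$ and Proposition 5.4(a), there is $R_0$ such that, for large $n$, $\Theta_n$ vanishes on $\operatorname{supp}(\chi\mu')$ outside the windows $|s-L_{k,n}|\le R_0$. Near the $k$-th window, the translates of $\Theta_n$ converge to $C_k$. Summing over $k$ gives the assertion. ∎

### 6.4. Relative homotopy classes and relative homology classes

We finish by deducing Theorems 1.8 and 1.10 of [L] as they are stated there. Fix a reference connection $A_0$ that is pulled back from a connection $B_{0,i}$ on each end. Let $B_{i,n}$ be the end limits of $A_n$.

Lee assumes that the end limits are fixed on the vanishing ends and strongly t-converge on the Morse ends, and that the relative homotopy class $\mathsf h$ is fixed. By the definitions in [L, §§3.4–3.5], this means the following on the Morse ends. The end limits t-converge to $\gamma_i$. Moreover, after gauge transformations of $X$, the 1-forms $i(B_{i,n}-B_{0,i})$ converge to currents $b_i$, which $\mathsf h$ determines up to a gauge transformation of $X$.

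Let $\mu$ be $\nu$, or a closed form as in Theorem 1.2(c). Stokes' theorem gives

$$
\lim_{n\to\infty}\int_XiF_{A_n}\wedge\mu=\int_XiF_{A_0}\wedge\mu+\sum_ib_i(\mu_i).
$$

Taking $\mu=\nu$ and discarding finitely many terms, we get (1.2) with $\Lambda$ determined by $\mathsf h$. So Theorem 1.1 and Theorem 1.2(a), (b) give her Theorem 1.8 and parts (a), (b) of her Theorem 1.10.

For closed $\mu$, Theorem 1.2(c) becomes

$$
\int_{\mathfrak C}\mu=\int_X\tfrac i{2\pi}F_{A_0^E}\wedge\mu+\frac1{4\pi}\sum_ib_i(\mu_i). \tag{6.7}
$$

Lee identifies relative homology classes with their images in real relative homology [L, §2.5]. The class $\mathfrak h(\mathsf h)$ that she assigns to $\mathsf h$ is that of the curvature current, carried to the limit along the convergent end limits. Its period on $\mu$ is the right side of (6.7).

If $b^1(Y_i)=0$ for all vanishing ends, then the closed forms allowed in Theorem 1.2(c) represent all of $H^2(X;\mathbb R)$. So (6.7) says that $\mathfrak C$ has class $\mathfrak h(\mathsf h)$, which is her part (c).

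If there are no vanishing ends, we may take $\mu=\nu$ in (6.7). This is her formula (d) for the $\nu$-energy, in our normalization. She splits each $b_i$ into its representative in normalized Coulomb gauge and an integral class that records $\mathsf h$. ∎
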